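\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\order}[1]{\mathcal{O}(#1)}
\newcommand{\dom}[1]{P^{\uparrow}_{k}(#1)}
\newcommand{\sub}{P_{\mathrm{sub}}(G)}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\dis}{dis}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\title{Subgraph Polytopes and Polynomial Size\\ Extended Formulations for $k$-Cut Dominants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $k$-cut dominant of an undirected graph consists of all vectors that dominate a convex combination of
characteristic vectors of $k$-cuts.
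For fixed $k$, one can optimize over it in polynomial time by a classical result of Goldschmidt and Hochbaum, but to
our knowledge polynomial size extended formulations were available only for $k=2$.
We construct such formulations for every fixed $k$.
Their size is $n^{\order{k^2}}$ for graphs with $n$ nodes, and the exponent has to grow at least linearly with $k$.
The formulations arise from faces of the subgraph polytope by alternately taking convex hulls and intersections, as
directed by a deterministic communication protocol of logarithmic length.
\end{abstract}


\section{Introduction}

Let $G=(V,E)$ be a simple undirected graph with $n$ nodes and let $2 \le k \le n$.
A \emph{$k$-partition} is a surjective map $\pi \colon V \to [k] := \{1,\dots,k\}$.
Its \emph{parts} are the sets $V_i = \pi^{-1}(i)$, and its \emph{$k$-cut} $\delta(\pi)$ is the set of edges joining
different parts.
Writing $\chi(\cdot)$ for characteristic vectors, we consider the \emph{$k$-cut dominant}
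\[
    \dom{G} := \conv \{ \chi(\delta(\pi)) \mid \pi \text{ is a $k$-partition} \} + \R^E_+ .
\]
If $\opt(w)$ denotes the smallest weight of a $k$-cut with respect to $w \in \R^E_+$, then
\begin{equation}
    \label{eq:outer}
    \dom{G} = \{ x \in \R^E \mid \langle w,x \rangle \ge \opt(w) \quad \forall\, w \in \R^E_+ \}.
\end{equation}

An \emph{extended formulation} of a polyhedron $P$ is a system of linear inequalities and equations whose solution set
projects onto $P$.
Its \emph{size} is the number of inequalities, and the least possible size is the \emph{extension complexity} $\xc(P)$.
For non-empty polytopes $P$ and $Q$ one has
\begin{equation}
    \label{eq:balas}
    \xc(P \cap Q) \le \xc(P) + \xc(Q), \qquad \xc(\conv(P \cup Q)) \le \xc(P) + \xc(Q) + 2,
\end{equation}
where the second bound is due to Balas~\cite{Balas79}.

The subject of this note is the question whether, for fixed $k \ge 3$, the minimum $k$-cut problem can be written as a
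linear program of polynomial size whose constraints do not depend on the weights.
We answer it affirmatively by proving
\[
    \xc(\dom{G}) \le f(k) \cdot n^{\order{k^2}},
\]
where $f$ depends on $k$ only (Theorem~\ref{thm:main}).
\medskip

Our construction resembles the way in which Conforti, Kaibel, Walter and Weltge~\cite{CKWW15}, following Martin~\cite{Martin91},
treat spanning forests and count matroids.
They enforce that a node set is non-empty by fixing a few of its nodes, which yields a face of the easily described
subgraph polytope.
Then they form the convex hull of these faces and pass to the dual side by linear programming duality.
For $k=2$, one such union describes $\dom{G}$.
For $k \ge 3$, however, fixing a node in each part leads to the multiterminal cut problem, which is
NP-hard~\cite{DJPSY94}, and the faces give only a relaxation.
In Section~\ref{sec:unions} we therefore alternate convex hulls and intersections, fixing more and more nodes, which we call
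\emph{anchors}.
The order of the operations is prescribed by a protocol between one player who knows the weights and another who knows
the partition.

To obtain polynomial size, the players have to agree on sufficiently good anchors with $\order{\log n}$ bits.
This rules out a binary search, since naming a single node already costs $\log n$ bits.
Our main technical contribution, presented in Section~\ref{sec:anchors}, is a protocol that meets this bound for all
set families of bounded star number.
In Section~\ref{sec:kcut} we apply it to families of almost minimum cuts and derive the formulation.
There we also show that the exponent cannot be $o(k)$.

Goldschmidt and Hochbaum~\cite{GH94} proved that the minimum $k$-cut problem is NP-hard in general and solvable in time
$n^{\order{k^2}}$.
Faster algorithms were given in~\cite{KS96,Thorup08,GHLL22}, among others.
Such algorithms do not by themselves yield small extended formulations, as Rothvoss' theorem on the matching
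polytope~\cite{Rothvoss17} shows.
For $k=2$, polynomial size formulations can be found in~\cite{CRW04,CKLNP09}.
For larger $k$, the standard linear programming relaxation~\cite{NR01,CQX20} approximates the optimum within a factor
of two but is not exact.
We are not aware of an earlier subexponential bound on the extension complexity for general graphs, even for $k=3$.

That protocols give extended formulations goes back to Yannakakis~\cite{Yannakakis91}; see also~\cite{FFGT15}.
The translation into convex hulls and intersections that we use is the one of Aprile and Faenza~\cite{AF20}, and it is
closely related to~\cite{FHW21}.
The fact that cheap cuts are determined by few terminals underlies~\cite{GH94} and was developed further
in~\cite{CC22,BCW23}.
The star number was introduced in learning theory by Hanneke and Yang~\cite{HY15}.


\section{Revisiting unions of subgraph polytopes}
\label{sec:unions}

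We recall two facts from~\cite{CKWW15}.
First, the \emph{subgraph polytope} $\sub$ is the convex hull of all pairs $(\chi(F),\chi(U))$ such that
$U \subseteq V$ and $F$ is a set of edges with both endnodes in $U$.
By total unimodularity,
\begin{equation}
    \label{eq:sub}
    \sub = \{ (y,z) \in \R^E_+ \times [0,1]^V \mid y_e \le z_v \quad \forall\, e \in E,\ v \in e \}.
\end{equation}
The second fact is Martin's duality principle.

\begin{prop}[{\cite{Martin91}, see \cite[Prop.~1]{CKWW15}}]
    \label{prop:martin}
    If $Q$ is a non-empty polyhedron and $\gamma \in \R$, then the extension complexity of
    $\{ w \mid \langle w,x \rangle \le \gamma \ \ \forall\, x \in Q \}$ is at most $\xc(Q)+1$.
\end{prop}

Thus unions are equally cheap on the side of the points and on the side of the valid inequalities.
A union of sets of inequalities is just an intersection of polyhedra.
We shall use Proposition~\ref{prop:martin} for the blocker in Theorem~\ref{thm:main}(b).

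An \emph{anchoring} is a map $\tau \colon A \to [k]$ defined on a set $A \subseteq V$ of anchors.
We call $U \subseteq V$ an \emph{$i$-set} of $\tau$ if $U \cap A = \tau^{-1}(i)$.
Given $w \in \R^E_+$, let $d(U)$ be the total weight of the edges with exactly one endnode in $U$, and let
\[
    \nu_i(\tau) := \min \{ d(U) \mid U \text{ is an $i$-set of } \tau \}.
\]
The dependence on $w$ is suppressed in this notation.
We say that $\tau$ \emph{certifies} $w$ if
\begin{equation}
    \label{eq:certify}
    \nu_1(\tau) + \dots + \nu_k(\tau) \ge 2 \opt(w).
\end{equation}

Let $Q_i(\tau)$ be the face of $\sub$ on which $z_v = 1$ for $v \in \tau^{-1}(i)$ and $z_v = 0$ for all other anchors.
Let $Q(\tau)$ be the polytope of all $x \in \R^E$ for which there are $(y^i,z^i) \in Q_i(\tau)$, $i \in [k]$, with
\[
    2 x_e = \sum_{i=1}^k \big( z^i_u + z^i_v - 2 y^i_e \big) \qquad \forall\, e = \{u,v\} \in E.
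\]
By~\eqref{eq:sub} we have $\xc(Q(\tau)) \le \order{k(|V|+|E|)}$.
Every edge of a $k$-cut leaves exactly two parts.
Choosing for $(y^i,z^i)$ the subgraph induced by $V_i$ therefore shows
\begin{equation}
    \label{eq:complete}
    \chi(\delta(\pi)) \in Q(\tau) \quad \text{for every $k$-partition $\pi$ extending $\tau$}.
\end{equation}
At a vertex $(y,z) = (\chi(F),\chi(U))$ of $Q_i(\tau)$, the set $U$ is an $i$-set, and so
$\sum_{e=\{u,v\}} w_e (z_u+z_v-2y_e) \ge d(U) \ge \nu_i(\tau)$.
Summing over $i$ gives
\begin{equation}
    \label{eq:sound}
    \langle w,x \rangle \ge \opt(w) \quad \text{for all $x \in Q(\tau)$, whenever $\tau$ certifies $w$}.
\end{equation}

A (deterministic) \emph{protocol} is a finite rooted binary tree in which every inner node belongs to one of two players,
Alice and Bob.
The owner of a node selects a child, that is, sends a bit, as an arbitrary function of his or her own input.
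The \emph{length} of the protocol is the depth of the tree.
Suppose that Alice holds $w \in \R^E_+$ and Bob holds a $k$-partition $\pi$.
For a tree node $t$, let $\Omega_t$ be the set of all $w$ that are compatible with Alice's bits on the path to $t$, and
let $\Pi_t$ be the set of all $\pi$ that are compatible with Bob's bits on this path.
The inputs that reach $t$ are then those in $\Omega_t \times \Pi_t$.

\begin{prop}
    \label{prop:protocol}
    Consider a protocol of length $L$ in which every leaf $t$ with $\Pi_t \ne \emptyset$ carries an anchoring $\tau_t$
    that is extended by all $\pi \in \Pi_t$ and certifies all $w \in \Omega_t$.
    Then $\xc(\dom{G}) \le \order{2^L k (|V|+|E|)}$.
\end{prop}
\begin{proof}
    Delete all tree nodes $t$ with $\Pi_t = \emptyset$.
    For a leaf $t$ let $P_t := Q(\tau_t)$.
    For an inner node $t$, let $P_t$ be the intersection of the polytopes of its children if $t$ belongs to Alice, and
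    the convex hull of their union if $t$ belongs to Bob.
    We claim that $P_t$ contains $\chi(\delta(\pi))$ for all $\pi \in \Pi_t$ and satisfies
    $\langle w,x \rangle \ge \opt(w)$ for all $w \in \Omega_t$.

    For leaves, this is \eqref{eq:complete} and \eqref{eq:sound}.
    At a node of Alice, the children inherit $\Pi_t$ and split $\Omega_t$, so the claim passes to the intersection.
    At a node of Bob, they inherit $\Omega_t$ and split $\Pi_t$, so it passes to the convex hull.
    For the root $r$, the claim and~\eqref{eq:outer} yield $\dom{G} = P_r + \R^E_+$.
    There are at most $2^L$ leaves, and the bound follows from~\eqref{eq:balas}.
\end{proof}


\section{Anchors for families of bounded star number}
\label{sec:anchors}

No graphs occur in this section.
For $\cC \subseteq \{0,1\}^n$, $y \in \{0,1\}^n$ and $T \subseteq [n]$ we write
\[
    \cC[y,T] := \{ c \in \cC \mid c_v = y_v \quad \forall\, v \in T \},
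\]
and we denote by $\dis(\cC)$ the set of coordinates in which some two members of $\cC$ disagree.
A set $T$ is a \emph{star} of $\cC$ with \emph{center} $y$ if for every $v \in T$ some member of $\cC$ differs from $y$
at $v$ and agrees with $y$ on $T \setminus \{v\}$.
The \emph{star number} of $\cC$ is the largest cardinality of a star.
In contrast to~\cite{HY15}, we do not require the center to belong to $\cC$.

For $s \ge 1$, the property of having star number at most $s$ is preserved under passing to a subfamily and under
deleting, renaming or complementing coordinates.
It is also preserved under adding constant coordinates, because a star with at least two elements is contained in
$\dis(\cC)$.
We further need the following standard consequences.

\begin{prop}
    \label{prop:star}
    Let $\cC \subseteq \{0,1\}^n$ have star number at most $s$.
    \begin{itemize}
        \item[(a)] For all $y \in \{0,1\}^n$ and $W \subseteq [n]$ there is a set $T \subseteq W$ with $|T| \le s$ and
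            $\cC[y,T] = \cC[y,W]$.
        \item[(b)] There are at most $(2n+1)^s$ families $\cC[y,T]$ with $|T| \le s$, and $|\cC| \le (2n+1)^s$.
    \end{itemize}
\end{prop}
\begin{proof}
    An inclusion-wise minimal set $T \subseteq W$ with $\cC[y,T] = \cC[y,W]$ is a star with center $y$, which shows (a).
    A family as in (b) is specified by at most $s$ pairs $(v,y_v)$.
    By (a) with $W = [n]$, every singleton $\{c\} \subseteq \cC$ is such a family.
\end{proof}

The next theorem makes no assumption on Bob's vector.
In particular, it need not belong to Alice's family.

\begin{thm}
    \label{thm:anchors}
    For all $s \ge 1$ and $n \ge 2$ there is a protocol of length $\order{s \log n + s^{10}}$ for the following task.
    Alice holds a family $\cC \subseteq \{0,1\}^n$ of star number at most $s$, and Bob holds $z \in \{0,1\}^n$.
    At the end, both know a set $T \subseteq [n]$ and the entries of $z$ on $T$, where
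    \[
        |T| \le s \qquad \text{and} \qquad |\cC[z,T]| \le 1.
    \]
\end{thm}

The proof combines sampling in the style of~\cite{HW87,Clarkson95} with polynomial fingerprints.
Alice tries to identify $z$ on a sample of the coordinates.
If she fails, the players may restrict their attention to the sample.
If she succeeds, few coordinates remain undecided, and hashing gives these coordinates shorter names.
In both cases a single recursive call on a much smaller ground set suffices.

\begin{proof}
    We begin with two observations.
    First, it is enough that Alice learns $z$ on a set $T'$ of any size with $|\cC[z,T']| \le 1$.
    By Proposition~\ref{prop:star}(a) she can then select a suitable $T \subseteq T'$ and announce it, together with the
    entries of $z$ on $T$.

    Second, suppose that both players know a set $X \subseteq [n]$, and that Alice has a vector $y$ for which she knows
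    that $\sum_{v \in X} y_v$ and $\sum_{v \in X} z_v$ have different parities.
    Then they can find some $v \in X$ with $z_v \ne y_v$ using $2 \lceil \log_2 n \rceil$ bits, as in~\cite{KW90}:
    Bob sends his parity on the first half of $X$, Alice replies on which half the parities differ, and they continue
    with that half.
    We refer to this as \emph{bisection}.

    If there are at most $n_0 := (112 s)^{10}$ coordinates, Bob sends $z$, and $\order{s^{10}}$ bits suffice.
    Now let $n > n_0$ and let $q$ be the smallest power of two with $q^5 \ge n$, so that $4 \le q < 2 n^{1/5}$.
    We fix an injection $p \colon [n] \to \F_q^5$.

    \medskip\noindent\emph{The sample.}
    Call a set \emph{large} if it has at least $q^2$ elements and equals $\dis(\cC[y,T])$ for some $y$ and some $T$ with
    $|T| \le s$.
    By Proposition~\ref{prop:star}(b) there are at most $(2n+1)^s \le q^{6s}$ large sets.
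    For $a \in \F_q^5$ let
    \[
        H_a := \{ v \in [n] \mid p(v)_5 = a_1 p(v)_1 + \dots + a_4 p(v)_4 + a_5 \},
    \]
    which has at most $q^4$ elements.
    If $a$ is uniformly random, then each $v$ lies in $H_a$ with probability $1/q$, and two distinct elements both lie
    in $H_a$ with probability $1/q^2$ or $0$.
    For a large set $D$, the variance of $|D \cap H_a|$ is hence at most its mean $|D|/q$.
    By Chebyshev's inequality, $H_a$ misses $D$ with probability at most $q/|D| \le 1/q$.
    Since $q^{6s} q^{-7s} < 1$, there are $7s$ sets $H_a$ whose union $W$ meets every large set.
    Alice sends the corresponding vectors $a$.
    Now both players know $W$, and $|W| \le 7 s q^4$.

    \medskip\noindent\emph{The test.}
    Let $\ell$ be the smallest integer with $2^\ell > n (2n+1)^{2s}$.
    For $\alpha \in \F_{2^\ell}$ consider the fingerprint
    \[
        h(y) := \sum_{v \in W} y_v \, \alpha^v \in \F_{2^\ell} \qquad (y \in \{0,1\}^n).
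    \]
    Two vectors that differ on $W$ have the same fingerprint for at most $n$ values of $\alpha$.
    By Proposition~\ref{prop:star}(b), Alice can thus choose $\alpha$ such that any two members of $\cC$ with the same
    fingerprint agree on $W$.
    She sends $\alpha$, and Bob replies with $h(z)$.
    If some $c^* \in \cC$ satisfies $h(c^*) = h(z)$, she uses Proposition~\ref{prop:star}(a) to choose
    $T_0 \subseteq W$ with
    \begin{equation}
        \label{eq:pinned}
        |T_0| \le s \qquad \text{and} \qquad \cC[c^*,T_0] = \cC[c^*,W],
    \end{equation}
    and asks for the entries of $z$ on $T_0$.
    The test \emph{succeeds} if $c^*$ exists and agrees with $z$ on $T_0$.
    Alice announces the outcome.

    \medskip\noindent\emph{Case 1: The test fails.}
    The players run the protocol recursively on the restrictions of $\cC$ and $z$ to $W$.
    They learn $z$ on a set $T_1 \subseteq W$ such that all members of $\cC[z,T_1]$ agree on $W$.
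    If this family is empty, they are done.
    Otherwise let $c$ be one of its members.
    It suffices to find some $v \in W$ with $z_v \ne c_v$, since then $\cC[z,T_1 \cup \{v\}] = \emptyset$.

    If $h(c) = h(z)$, then $c^*$ exists and agrees with $c$ on $W$.
    As the test failed, Alice already knows such an element $v \in T_0$.
    If $h(c) \ne h(z)$, she names a position in which the two fingerprints differ, with respect to a fixed basis of
    $\F_{2^\ell}$ over $\F_2$.
    The entry of $h(y)$ in this position is the parity of $y$ on a subset of $W$ that both players know.
    So bisection yields $v$.

    \medskip\noindent\emph{Case 2: The test succeeds.}
    Let $\cV := \cC[z,T_0] = \cC[c^*,T_0]$ and $D := \dis(\cV)$.
    By~\eqref{eq:pinned}, the set $D$ is disjoint from $W$.
    It is therefore not large, which means $|D| < q^2$.
    A uniformly random linear map $\F_q^5 \to \F_q^4$ identifies two given distinct points with probability $q^{-4}$,
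    and $\binom{|D|}{2} < q^4$.
    Hence one of these maps is injective on $p(D)$.
    Alice sends such a map, and we let $g \colon [n] \to \F_q^4$ be its composition with $p$.
    For $y \in \{0,1\}^n$ define a $0/1$-vector $\bar y$ with $q^4$ coordinates by
    \[
        \bar y_b := \sum_{v \in g^{-1}(b)} y_v \bmod 2 \qquad (b \in \F_q^4).
    \]
    All members of $\cV$ agree with $c^*$ outside $D$, and every fiber of $g$ contains at most one element of $D$.
    Thus $c \mapsto \bar c$ is injective on $\cV$.
    Moreover, its image $\bar\cV$ arises from the restriction of $\cV$ to $D$ by renaming coordinates, complementing
    some of them, and adding constant ones.
    So $\bar\cV$ has star number at most $s$.

    The players run the protocol recursively on $\bar\cV$ and $\bar z$.
    They learn $\bar z$ on a set $B \subseteq \F_q^4$ with $|B| \le s$ and $|\bar\cV[\bar z,B]| \le 1$.
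    Alice asks for the entries of $z$ on $T_1 := D \cap g^{-1}(B)$, which has at most $s$ elements.
    She forms the vector $y$ that equals $z$ on $T_1$ and $c^*$ elsewhere.

    Suppose first that $\bar y$ and $\bar z$ agree on $B$.
    Every $c \in \cV[z,T_1]$ agrees with $y$ on $g^{-1}(B)$ and thus satisfies $\bar c \in \bar\cV[\bar z,B]$.
    By injectivity, $\cC[z,T_0 \cup T_1] = \cV[z,T_1]$ has at most one member.
    Otherwise Alice names some $b \in B$ with $\bar y_b \ne \bar z_b$, and bisection yields $v \in g^{-1}(b)$ with
    $z_v \ne y_v$.
    Then $v \notin T_1$ and hence $v \notin D$.
    All members of $\cV$ have the entry $c^*_v = y_v$ at $v$, and we obtain $\cC[z,T_0 \cup \{v\}] = \emptyset$.

    \medskip\noindent\emph{The length.}
    Apart from the one recursive call, the players exchange $\order{s \log n}$ bits.
    The number of coordinates in that call is at most $7 s q^4 \le 112 s n^{4/5} \le n^{9/10}$, where we used $n > n_0$.
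    The total length is therefore at most
    \[
        \order{s \log n} \cdot \sum_{j \ge 0} (9/10)^j + \order{s^{10}} = \order{s \log n + s^{10}}. \qedhere
    \]
\end{proof}


\section{Extended formulations for $k$-cut dominants}
\label{sec:kcut}

For the next two statements, fix $w \in \R^E_+$ with $\opt(w) > 0$ and let
\[
    \lambda := \opt(w)/k.
\]
We first dispose of the very cheap cuts by means of a few anchors.

\begin{prop}
    \label{prop:roots}
    There is a set $R \subseteq V$ with $|R| < k$ such that $d(X) \ge \lambda$ holds for all non-empty
    $X \subseteq V \setminus R$.
\end{prop}
\begin{proof}
    Call a non-empty set $X \subseteq V$ \emph{light} if $d(X) < \lambda$.
    Two distinct inclusion-wise minimal light sets $X,Y$ are disjoint, since otherwise the well-known inequality
    $d(X \setminus Y) + d(Y \setminus X) \le d(X) + d(Y)$ would give a light proper subset of one of them.
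    If there were at least $k$ minimal light sets, then $k-1$ of them and the set of remaining nodes would define a
    $k$-cut of weight less than $(k-1)\lambda < \opt(w)$.
    Thus we obtain $R$ by picking one node from each minimal light set.
\end{proof}

Once the nodes in $R$ are anchors, the almost minimum $i$-sets form a family to which Theorem~\ref{thm:anchors} applies.
The proof is an uncrossing argument of the kind used in~\cite{GH94,CC22,BCW23}.
We identify node sets with their characteristic vectors.

\begin{prop}
    \label{prop:cuts}
    Let $R$ be as in Proposition~\ref{prop:roots}, let $\tau \colon A \to [k]$ be an anchoring with $R \subseteq A$, and
    let $i \in [k]$ satisfy $\nu_i(\tau) < 2\opt(w)$.
    Then the family
    \[
        \cC_i(\tau) := \{ U \mid U \text{ is an $i$-set of $\tau$ and } d(U) < \nu_i(\tau) + \lambda/2 \}
    \]
    has star number at most $16k$.
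\end{prop}
\begin{proof}
    Write $\nu := \nu_i(\tau)$, let $T$ be a star with center $y$, and let $v_1,\dots,v_m$ be the nodes of $T$ at which
    $y$ is zero.
    We show $m < 8k$, for which we may assume $m \ge 2$.
    There are $U_1,\dots,U_m \in \cC_i(\tau)$ with $U_j \cap \{v_1,\dots,v_m\} = \{v_j\}$.
    For $v \in V$ let $J(v) := \{ j \mid v \in U_j \}$, and define
    \[
        X_j := \{ v \mid J(v) = \{j\} \}, \qquad M_t := \{ v \mid |J(v)| \ge t \}.
    \]
    Every anchor lies in all or in none of the sets $U_j$.
    Hence each $M_t$ with $1 \le t \le m$ is an $i$-set, and $d(M_t) \ge \nu$.
    Moreover, $X_j$ contains $v_j$ but no anchor, and so $d(X_j) \ge \lambda$.
    We claim that
    \begin{equation}
        \label{eq:uncross}
        \sum_{j=1}^m d(U_j) \ \ge \ \sum_{j=1}^m d(X_j) + \sum_{t=3}^m d(M_t).
    \end{equation}
    Consider an edge $\{u,v\}$ with $a := |J(u)| \le b := |J(v)|$.
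    On the left it is counted $|J(u) \triangle J(v)|$ times.
    If $J(u) = J(v)$, it is not counted on the right.
    If $J(u) \ne J(v)$ and $b \le 1$, it is counted $a+b$ times on both sides.
    If $b \ge 2$, then on the right it is counted $b-2$ times for $a=0$, $1 + (b-2)$ times for $a=1$, and $b-a$ times
    for $a \ge 2$.
    In each of these three cases the count is at most $b-a \le |J(u) \triangle J(v)|$.
    This proves~\eqref{eq:uncross}.

    It follows that $m(\nu + \lambda/2) > m\lambda + (m-2)\nu$, that is, $m < 4\nu/\lambda < 8k$.
    Since $d(U) = d(V \setminus U)$, the same argument applied to the complements of the $i$-sets shows that $y$ is one
    at fewer than $8k$ nodes of $T$.
\end{proof}

\begin{thm}
    \label{thm:main}
    There is a function $f$ such that, for all graphs $G$ with $n$ nodes and all $2 \le k \le n$, each of the following
    polyhedra has extension complexity at most $f(k) \cdot n^{\order{k^2}}$:
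    \begin{itemize}
        \item[(a)] the $k$-cut dominant $\dom{G}$,
        \item[(b)] its blocker $\{ w \in \R^E_+ \mid w(\delta(\pi)) \ge 1 \text{ for all $k$-partitions } \pi \}$.
    \end{itemize}
\end{thm}
\begin{proof}
    We describe a protocol as required in Proposition~\ref{prop:protocol}.
    The players maintain an anchoring $\tau$, which is initially empty.
    To \emph{anchor} a node $v$, one of them names it and Bob sends $\pi(v)$.
    So $\pi$ always extends $\tau$, and the numbers $\nu_i(\tau)$ never decrease.
    Before each of the steps below, Alice announces whether $\tau$ certifies $w$, and the protocol stops if it does.
    As long as it runs, we therefore have
    \begin{equation}
        \label{eq:running}
        \nu_1(\tau) + \dots + \nu_k(\tau) < 2\opt(w) = 2k\lambda,
    \end{equation}
    and in particular $\opt(w) > 0$.

    First, Bob anchors the smallest node of each of his parts, with respect to a fixed order of $V$.
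    Next, Alice anchors a set $R$ as in Proposition~\ref{prop:roots}.
    From now on she keeps a family $\cC_i$ and a number $\theta_i$ for each $i \in [k]$.
    To \emph{renew} $i$, she announces $i$ and sets $\cC_i := \cC_i(\tau)$ and $\theta_i := \nu_i(\tau)$.
    The players then run the protocol of Theorem~\ref{thm:anchors} with $s = 16k$ on $\cC_i$ and $\chi(V_i)$, and they
    anchor the resulting set $T$.
    This is possible by Proposition~\ref{prop:cuts} and~\eqref{eq:running}.

    From then until the next renewal of $i$, at most one member of $\cC_i$ is an $i$-set of the current anchoring.
    If there is one, we call it the \emph{candidate} $U_i$.
    Every current $i$-set was also an $i$-set when $\cC_i$ was defined, so all current $i$-sets $U \notin \cC_i$ satisfy
    $d(U) \ge \theta_i + \lambda/2$.
    Consequently,
    \begin{align}
        \label{eq:candidate}
        \nu_i(\tau) &= d(U_i) && \text{if $i$ has a candidate,} \\
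        \label{eq:nocandidate}
        \nu_i(\tau) &\ge \theta_i + \lambda/2 && \text{otherwise.}
    \end{align}

    The players renew $1,\dots,k$ in turn.
    Afterwards they repeatedly perform whichever of the following two steps applies.
    \begin{itemize}
        \item[(i)] If some index has no candidate, they renew one such index.
        \item[(ii)] If all indices have candidates, Alice anchors a node that does not lie in exactly one of
            $U_1,\dots,U_k$.
    \end{itemize}
    The node in (ii) exists.
    Indeed, the candidates are non-empty because of Bob's initial anchors.
    If they partitioned $V$, then~\eqref{eq:candidate} would give $\sum_i \nu_i(\tau) = \sum_i d(U_i) \ge 2\opt(w)$,
    contrary to~\eqref{eq:running}.
    The new anchor lies in exactly one of Bob's parts, so at least one candidate is lost in step (ii).
    Hence this step is never performed twice in a row.

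    By~\eqref{eq:nocandidate}, each step (i) raises the non-negative sum $\theta_1 + \dots + \theta_k$ by at least
    $\lambda/2$.
    By~\eqref{eq:running}, this sum stays below $2k\lambda$.
    Thus the protocol stops, with an anchoring that certifies $w$, after at most $4k$ steps of each type.
    In total there are at most $5k$ renewals of $\order{k \log n + k^{10}}$ bits each, and all other messages take
    $\order{k \log n}$ bits.
    The length is therefore $L = \order{k^2 \log n + k^{11}}$, and Proposition~\ref{prop:protocol} gives (a).
    Part (b) follows from (a) and Proposition~\ref{prop:martin} with $Q = -\dom{G}$ and $\gamma = -1$.
\end{proof}

For fixed $k$, the formulation can also be written down in polynomial time, because Alice's choices never have to be
computed.
Take the tree of all transcripts in which she sends arbitrary bits, ending a branch when she stops, when one of her
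messages is malformed, or at depth $L$.
Label each leaf with the anchors reported so far.
This tree still satisfies the hypothesis of Proposition~\ref{prop:protocol}, as each additional leaf has
$\Omega_t = \emptyset$ or $\Pi_t = \emptyset$.
It remains to recognize the leaves with $\Pi_t = \emptyset$.
Bob's first message restricts the values $\pi(v)$ for each node $v$ separately and forces $\pi$ to be surjective.
Each of his later bits has the form $\sum_{v \in V} \varphi(v,\pi(v)) \bmod 2$, where the table $\varphi$ can be computed
in polynomial time from the preceding messages.
Feasibility of these at most $L$ parity equations is decided by dynamic programming over $V$ with at most $2^L$ states.

Finally, the exponent in Theorem~\ref{thm:main} has to depend on $k$.
To see this, we combine the connection between $k$-cuts and cliques from~\cite{GH94} with a binary encoding as
in~\cite{GHT18}.

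\begin{prop}
    \label{prop:lower}
    For $k \ge 2$ and $n \ge 2k$ we have $\xc(\dom{K_n}) \ge (n/(2k))^{(k-1)/2}$.
\end{prop}
\begin{proof}
    A $k$-cut of $K_n$ has $\binom{n}{2} - \sum_i \binom{|V_i|}{2}$ edges.
    By strict convexity, this is smallest exactly if $k-1$ parts are singletons.
    Let $P$ be the bounded face of $\dom{K_n}$ spanned by these $k$-cuts.
    For a vertex $x$ of $P$, let $z \in \{0,1\}^V$ indicate the singletons.
    Then
    \[
        1 - x_{\{u,v\}} = (1-z_u)(1-z_v) \qquad \text{and} \qquad \sum_{v \ne u} (1 - x_{\{u,v\}}) = (n-k)(1-z_u),
    \]
    so all $z_u$ and all products $z_u z_v$ are affine functions of $x$.

    Let $b := \lfloor \log_2 (n/k) \rfloor$, choose $k-1$ disjoint groups of $2^b$ nodes, and identify each group with
    $\{0,1\}^b$.
    Consider the face of $P$ on which $z_u = 0$ for all $u$ outside the groups and $z_u z_v = 0$ for all distinct $u,v$
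    in a common group.
    Its vertices correspond to the choices of one node per group, and thus to the vectors $\xi \in \{0,1\}^m$ with
    $m = (k-1)b$.
    Here $\xi$ depends linearly on $z$, and hence $\xi\xi^{\intercal}$ depends affinely on $x$.
    So the correlation polytope $\conv \{ \xi\xi^{\intercal} \mid \xi \in \{0,1\}^m \}$ is an affine image of a face of
    $\dom{K_n}$.
    Kaibel and Weltge~\cite{KW15} showed that its extension complexity is at least $1.5^m$, and
    $1.5^m \ge 2^{m/2} \ge (n/(2k))^{(k-1)/2}$.
\end{proof}

We do not know whether the exponent in Theorem~\ref{thm:main} can be lowered to $\order{k}$.
It also remains open whether the theorem extends to hypergraphs, in which minimum $k$-cuts can still be found in
polynomial time for fixed $k$~\cite{CC22}.
Both the definition of $Q(\tau)$ and Inequality~\eqref{eq:uncross} rely on edges having only two endnodes.


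\end{document}
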